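\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}[1]{\left\updownarrow #1\right\updownarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\begin{frontmatter}

\title{Stochastic variational inequalities with oblique subgradients:\\
a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gassous, R\u{a}\c{s}canu and
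Rotenstein that the problem
\[
\left\{\begin{array}{l}
dX_t+H(X_t)\partial\varphi(X_t)(dt)\ni f(t,X_t)dt+g(t,X_t)dB_t,\quad t>0,\\[2pt]
X_0=x_0\in\Dom(\varphi)
\end{array}\right.
\]
has a unique strong solution. The hypotheses are unchanged. A Gaussian integral
over $\Dom(\varphi)$ turns out to be a bounded Lyapunov function for
$H\partial\varphi$. With it, three applications of It\^o's formula show that
the penalized equations converge on the given probability space. The proof
needs no deterministic Skorohod problem, no tightness and no Yamada--Watanabe
theorem.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The theory of stochastic equations with reflection began with Skorohod
\cite{Sk}. Normal reflection in a convex set was treated by Tanaka \cite{Ta},
and oblique reflection by Lions \& Sznitman \cite{LS} and, in nonsmooth domains,
by Dupuis \& Ishii \cite{DI}. Replacing the normal cone by the subdifferential of
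a convex function $\varphi$ leads to stochastic variational inequalities (see
Asiminoaei \& R\u{a}\c{s}canu \cite{AR} and C\'epa \cite{Ce}). Gassous,
R\u{a}\c{s}canu \& Rotenstein \cite{GRR} joined the two directions. Their main
theorem gives a unique strong solution of
\begin{equation}\label{svi}
\left\{\begin{array}{l}
dX_t+H(X_t)\partial\varphi(X_t)(dt)\ni f(t,X_t)dt+g(t,X_t)dB_t,\quad t>0,\\[2pt]
X_0=x_0,
\end{array}\right.
\end{equation}
where $H(x)$ is a symmetric positive definite matrix.

The main difficulty is to bound the variation of the constraining process. When
$H=I$, it is enough to apply It\^o's formula to $|x-a|^2$, with $a$ interior to
$\Dom(\varphi)$. For variable $H$ this fails, because $H\partial\varphi$ is not
monotone. The proof in \cite{GRR} therefore starts with a deterministic Skorohod
problem, which is estimated in five lemmas by cutting each path into pieces near
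the boundary and away from it. That problem is solved by penalization, and the
stochastic equation is approximated by equations with delayed and smoothed noise.
Tightness then gives a weak solution, and the Yamada--Watanabe theorem a strong
one. Later work includes a nonconvex version \cite{RR} and a McKean--Vlasov
version \cite{WHY}, the latter again through tightness and weak solutions.
Oblique penalization has also been used for convergence in law in smooth domains
\cite{Sa} and for backward equations \cite{GRR2,CR}.

The aim of this paper is to prove the theorem of \cite{GRR} directly. We penalize
\eqref{svi} itself and apply It\^o's formula to three explicit functions:
\begin{itemize}
\item $\dist(x,\Dom(\varphi))^4$, which keeps the approximations near the domain;
\item the Gaussian integral \eqref{psi}, which bounds the variation of the
penalty term;
\item $\ip{H(x)^{-1}(x-y)}{x-y}$, which gives both convergence and uniqueness.
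\end{itemize}
The second function is the new ingredient, and it replaces all the pathwise
estimates. Test functions that increase along the outward directions of
reflection are a classical tool \cite{LS,DI}, and in piecewise smooth domains
they are built from mollified distances to cones \cite{DI,KR}. We know of no
earlier use of formula \eqref{psi} for this purpose. The other ingredients are
borrowed. Estimating a power of the penalty and then proving a Cauchy property is
the method of Menaldi \cite{Me} and of \cite{AR} for $H=I$ (see also \cite{LMS}).
The matrix-weighted distance goes back to \cite{LS}. Our Lemma~\ref{compare} is
the uniqueness computation of \cite{GRR}, with an error term added and without
matrix square roots.

Section 2 contains the assumptions on $H$ and $\varphi$ and the Lyapunov
function. The theorem is proved in Section 3, where the weak existence result of
\cite{GRR} is also recovered as a corollary. Section 4 collects the classical
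facts that we use and two elementary lemmas.

\section{Convex functions with oblique subgradients}

\subsection{Notations. Hypotheses}

All the hypotheses of this paper are those of \cite{GRR}. The map
$H\in C_b^2(\R^d;\R^{d\times d})$ is bounded together with its first two
derivatives and, for some $c\ge1$,
\begin{equation}\label{hH}
H(x)=H(x)^*,\qquad \frac1c|v|^2\le\ip{H(x)v}{v}\le c|v|^2,\qquad x,v\in\R^d.
\end{equation}
Then $G(x):=H(x)^{-1}$ also belongs to $C_b^2$ and satisfies \eqref{hH}.

The function $\varphi:\R^d\to\,]-\infty,+\infty]$ is proper, convex and lower
semicontinuous. Put $D=\Dom(\varphi)=\{\varphi<\infty\}$ and
$D_r=\{x\in D:\dist(x,\R^d\setminus D)\ge r\}$. We assume that, for some $r_0>0$
and $L\ge0$,
\begin{equation}\label{hphi}
\left\{\begin{array}{rl}
(i)& D\text{ is closed},\\[2pt]
(ii)& D_{r_0}\neq\emptyset\quad\text{and}\quad
h_0:=\sup_{x\in D}\dist(x,D_{r_0})<\infty,\\[2pt]
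(iii)& |\varphi(x)-\varphi(y)|\le L+L|x-y|\quad\text{for }x,y\in D.
\end{array}\right.
\end{equation}
As usual, $\xi\in\partial\varphi(u)$ means that
$\ip{y-u}{\xi}+\varphi(u)\le\varphi(y)$ for all $y$; this forces $u\in D$.
The projection on $D$ is $\pi_D$, and
\[
p(x)=x-\pi_D(x),\qquad \rho(x)=|p(x)|=\dist(x,D).
\]
The supremum norm and the total variation of a path $k$ on $[0,T]$ are written
$\|k\|_T$ and $\var{k}_T$. The letter $C$ stands for constants that depend only
on the dimensions, $H$ and $\varphi$.

\begin{definition}
For continuous paths $x,k$ on $[0,T]$ or on $\R_+$, the notation
$dk\in\partial\varphi(x)(dt)$ means that $x$ takes values in $D$, $k$ has locally
bounded variation, $k(0)=0$, and
\begin{equation}\label{incl}
\int_s^t\ip{y(r)-x(r)}{dk(r)}+\int_s^t\varphi(x(r))dr\le\int_s^t\varphi(y(r))dr
\end{equation}
for all $s\le t$ and all continuous paths $y$.
\end{definition}

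By (\ref{hphi}-$iii$), $\varphi(x(\cdot))$ is locally bounded, hence locally
integrable. If also $d\hat k\in\partial\varphi(\hat x)(dt)$, we may test each
inequality with the other path and add. This gives, in the sense of measures,
\begin{equation}\label{mono}
\ip{x-\hat x}{dk-d\hat k}\ge0.
\end{equation}

\subsection{A Lyapunov function}

The natural substitute for $|x-a|^2$ is $\ip{G(a)(x-a)}{x-a}$, but it is useful
only for $x$ near $a$. We therefore localize it by a Gaussian and integrate over
all $a\in D$. By convexity every $a$ contributes with the correct sign, up to
harmless errors.

\begin{proposition}\label{lyap}
Under \eqref{hH} and \eqref{hphi} there exist $\Psi\in C_b^2(\R^d)$ and
$\delta_0>0$ such that
\[
\ip{\nabla\Psi(x)}{H(x)\xi}\ge|\xi|-C\qquad
\text{whenever }\ \xi\in\partial\varphi(u)\ \text{ and }\ |x-u|\le\delta_0.
\]
\end{proposition}

\begin{proof}[\bf Proof]
For $0<\theta\le1$ let
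\begin{equation}\label{psi}
\Psi_\theta(x)=-\theta^{1-d}\int_D
\exp\Big(-\frac{\ip{G(a)(x-a)}{x-a}}{2\theta^2}\Big)da.
\end{equation}
By \eqref{hH} we may differentiate under the integral, and
$\Psi_\theta\in C_b^2(\R^d)$. Let $\xi\in\partial\varphi(u)$. The substitution
$a=u+\theta v$ gives
\[
\nabla\Psi_\theta(u)=-\int_{\R^d}w(v)\,G(u+\theta v)v\,dv,\qquad
w(v):=\mathbf 1_D(u+\theta v)\,e^{-\ip{G(u+\theta v)v}{v}/2}.
\]
Since $w(v)\le e^{-|v|^2/(2c)}$ and $|H(u)G(u+\theta v)v-v|\le C\theta|v|^2$, we
have
\begin{equation}\label{l1}
\ip{\nabla\Psi_\theta(u)}{H(u)\xi}\ge-\int_{\R^d}w(v)\ip{v}{\xi}dv-C\theta|\xi|,
\end{equation}
with $C$ independent of $\theta$. If $w(v)>0$, then $u+\theta v\in D$, so
$\theta\ip{v}{\xi}\le\varphi(u+\theta v)-\varphi(u)\le L+L\theta|v|$. For such
$v$,
\begin{equation}\label{l2}
-\ip{v}{\xi}=|\ip{v}{\xi}|-2\ip{v}{\xi}^+\ge|\ip{v}{\xi}|-2L/\theta-2L|v|.
\end{equation}
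By (\ref{hphi}-$ii$) there is $v_0$ with $|v_0|\le h_0$ and
$u+B(v_0,r_0)\subset D$. By convexity $u+\theta B(v_0,r_0)\subset D$, so
$w\ge w_0:=e^{-c(h_0+r_0)^2/2}$ on the ball $B(v_0,r_0)$. Pairing $v$ with $-v$
in the second step, we obtain
\begin{equation}\label{l3}
\int_{\R^d}w(v)|\ip{v}{\xi}|dv\ge w_0\int_{|v|<r_0}|\ip{v_0+v}{\xi}|dv
\ge w_0\int_{|v|<r_0}|\ip{v}{\xi}|dv=\gamma|\xi|,
\end{equation}
where $\gamma>0$ does not depend on $\theta,u,\xi$. From \eqref{l1}--\eqref{l3},
\[
\ip{\nabla\Psi_\theta(u)}{H(u)\xi}\ge(\gamma-C\theta)|\xi|-C/\theta.
\]
Fix $\theta$ with $C\theta\le\gamma/2$ and set $\Psi=(4/\gamma)\Psi_\theta$. Then
$\ip{\nabla\Psi(u)}{H(u)\xi}\ge2|\xi|-C$. As $H\nabla\Psi$ is Lipschitz, replacing
$u$ by $x$ on the left costs at most $|\xi|$ if $\delta_0$ is small enough.
\end{proof}

\section{SVI with oblique subgradients}

\subsection{Notations. Hypotheses}

Let $B$ be an $\R^{d'}$-valued Brownian motion on a stochastic basis
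$(\Omega,\mathcal F,\PP,\{\mathcal F_t\}_{t\ge0})$ satisfying the usual
conditions, and let $x_0\in D$. The coefficients $f:\R_+\times\R^d\to\R^d$ and
$g:\R_+\times\R^d\to\R^{d\times d'}$ are measurable in $t$ and continuous in $x$.
With $f^\#(t)=\sup_{x\in D}|f(t,x)|$ and $g^\#(t)=\sup_{x\in D}|g(t,x)|$, we
assume
\begin{equation}\label{hint}
\int_0^T\big[f^\#(t)^2+g^\#(t)^4\big]dt<\infty\qquad\text{for all }T>0.
\end{equation}
The Lipschitz assumption is that, for some $\mu\in L^1_{loc}(\R_+)$ and
$\ell\in L^2_{loc}(\R_+)$, for a.e.\ $t$ and all $x,y$,
\begin{equation}\label{hlip}
|f(t,x)-f(t,y)|\le\mu(t)|x-y|,\qquad|g(t,x)-g(t,y)|\le\ell(t)|x-y|.
\end{equation}

\begin{definition}
A \emph{strong solution} of \eqref{svi} is a pair $(X,K)$ of continuous adapted
processes such that, almost surely, $dK\in\partial\varphi(X)(dt)$ and
\begin{equation}\label{eq}
X_t+\int_0^tH(X_s)dK_s=x_0+\int_0^tf(s,X_s)ds+\int_0^tg(s,X_s)dB_s,\qquad t\ge0.
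\end{equation}
A \emph{weak solution} is such a pair on some stochastic basis, with some Brownian
motion.
\end{definition}

Solutions stay in $D$, so we may and do replace $f(t,x)$ and $g(t,x)$ by
$f(t,\pi_D(x))$ and $g(t,\pi_D(x))$. This preserves \eqref{hlip}, and now
$|f|\le f^\#$ and $|g|\le g^\#$ on all of $\R^d$. Put
\[
\lambda=1+f^\#+(g^\#)^2\in L^2_{loc}(\R_+).
\]
Constants $C_T$ may depend, in addition to the data allowed in $C$, on an upper
bound for $\int_0^T\lambda^2dt$. They do not depend on $\mu$ or $\ell$.

\subsection{Existence and uniqueness}

The following estimate serves for both uniqueness and existence. It does not
involve $\varphi$.

\begin{lemma}\label{compare}
Assume \eqref{hH}, \eqref{hint} and \eqref{hlip}. Let $(X,K)$ and
$(\hat X,\hat K)$ be continuous adapted pairs satisfying \eqref{eq}, with
$K,\hat K$ of locally bounded variation. Let $R$ be continuous, adapted and
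increasing, with $R_0=0$ and $\ip{X-\hat X}{dK-d\hat K}\ge-dR$. Then, for every
bounded stopping time $\tau$,
\[
\E\big[e^{-V_\tau}|X_\tau-\hat X_\tau|^2\big]\le2c\,\E R_\tau,\qquad
V_t:=C\Big(\var{K}_t+\var{\smash{\hat K}}_t+\int_0^t(\lambda+\mu+\ell^2)ds\Big).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $Z=X-\hat X$ and $Y=\ip{G(X)Z}{Z}\ge|Z|^2/c$. By It\^o's formula,
\[
dY=2\ip{G(X)Z}{dZ}+\ip{dG(X)\,Z}{Z}
+\sum_{i,j}\Big(G_{ij}(X)\,d[Z^i,Z^j]+2Z^j\,d[G_{ij}(X),Z^i]\Big).
\]
The contribution of $K$ and $\hat K$ to the first term is
\[
-2\ip{Z}{dK-d\hat K}+2\ip{G(X)Z}{(H(\hat X)-H(X))d\hat K}
\le2\,dR+C|Z|^2d\var{\smash{\hat K}},
\]
and that of $f$ is at most $C\mu|Z|^2dt$. Since $G\in C_b^2$, the finite variation
part of $dG(X)$ is bounded by $C(d\var{K}+\lambda\,dt)$. The bracket terms are at
most $C(\ell^2+\ell g^\#)|Z|^2dt\le C(\ell^2+\lambda)|Z|^2dt$. Hence, if the
constant in $V$ is large enough,
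\[
dY\le2\,dR+Y\,dV+dN,
\]
where $N$ is a continuous local martingale. Thus
$0\le e^{-V_t}Y_t\le2R_t+\int_0^te^{-V_s}dN_s$, and we conclude by localization
and Fatou's lemma.
\end{proof}

\begin{theorem}[Gassous, R\u{a}\c{s}canu \& Rotenstein]\label{main}
Under \eqref{hH}, \eqref{hphi}, \eqref{hint} and \eqref{hlip}, problem
\eqref{svi} has a unique strong solution $(X,K)$.
\end{theorem}

The proof also shows that $\E\var{K}_T\le C_T$ and that $X$ is the limit in
probability, uniformly on compact intervals, of the solutions of \eqref{pen}
below.

\begin{proof}[\bf Proof]
\emph{Step 1. Uniqueness.} For two solutions, \eqref{mono} allows $R=0$ in
Lemma~\ref{compare}. Hence $X=\hat X$. Then \eqref{eq} gives
$H(X)dK=H(X)d\hat K$, so $K=\hat K$.

\medskip\noindent
\emph{Step 2. The penalized equation stays near $D$.} For $0<\eps\le1$ let
$\nabla\varphi_\eps=(I-J_\eps)/\eps$ be the Yosida approximation of
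$\partial\varphi$ (Annex 4.1). The map $H\nabla\varphi_\eps$ is locally Lipschitz
with linear growth. So (Annex 4.3) there is a continuous adapted pair
$(X^\eps,K^\eps)$ satisfying \eqref{eq} with
\begin{equation}\label{pen}
K^\eps_t=\int_0^t\xi^\eps_s\,ds,\qquad
\xi^\eps_s:=\nabla\varphi_\eps(X^\eps_s)\in\partial\varphi(J_\eps X^\eps_s).
\end{equation}
Let $\tau_\eps=\inf\{t:\rho(X^\eps_t)\ge\eps^{1/5}\}$. By Lemma~\ref{proj},
\begin{equation}\label{near}
\eps|\xi^\eps_t|=|X^\eps_t-J_\eps X^\eps_t|\le C\eps^{1/5}
\qquad\text{for }t\le\tau_\eps.
\end{equation}
Fix $T>0$ and write $\rho_t=\rho(X_t^\eps)$, which is at most $1$ up to
$\tau_\eps$. It\^o's formula for $\rho^4$, in the form \eqref{ito4}, and
Lemma~\ref{proj} give
\begin{align*}
\E\rho_{T\wedge\tau_\eps}^4
&\le\E\int_0^{T\wedge\tau_\eps}\rho_t^2\Big(
4\ip{p(X_t^\eps)}{f(t,X_t^\eps)-H(X_t^\eps)\xi_t^\eps}+6g^\#(t)^2\Big)dt\\
&\le\E\int_0^{T\wedge\tau_\eps}
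\Big(C\lambda(t)\rho_t^2-\frac{2}{c\eps}\rho_t^4\Big)dt
\ \le\ C\eps\int_0^T\lambda(t)^2dt,
\end{align*}
where we maximized the integrand over $\rho_t^2$. On $\{\tau_\eps\le T\}$ we have
$\rho_{T\wedge\tau_\eps}^4=\eps^{4/5}$. Therefore
\begin{equation}\label{exit}
\PP(\tau_\eps\le T)\le C_T\,\eps^{1/5}.
\end{equation}

\medskip\noindent
\emph{Step 3. Bound on the variation.} From now on $\eps$ is so small that the
right side of \eqref{near} is at most $\delta_0$. Proposition~\ref{lyap}, with
$u=J_\eps X^\eps_t$, gives
$\ip{\nabla\Psi(X^\eps_t)}{H(X^\eps_t)\xi^\eps_t}\ge|\xi^\eps_t|-C$ for
$t\le\tau_\eps$. By It\^o's formula for $\Psi\in C_b^2$,
\begin{equation}\label{bv}
\E\var{K^\eps}_{T\wedge\tau_\eps}=\E\int_0^{T\wedge\tau_\eps}|\xi_t^\eps|dt
\le2\sup|\Psi|+C\int_0^T\lambda(t)dt\le C_T.
\end{equation}

\medskip\noindent
\emph{Step 4. Cauchy property.} Let $Z=X^\eps-X^\delta$. Since
$X^\eps=J_\eps X^\eps+\eps\xi^\eps$ and $\partial\varphi$ is monotone,
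\[
\ip{Z}{\xi^\eps-\xi^\delta}\ge
\ip{\eps\xi^\eps-\delta\xi^\delta}{\xi^\eps-\xi^\delta}
\ge-(\eps+\delta)|\xi^\eps||\xi^\delta|.
\]
So Lemma~\ref{compare} applies with $dR=(\eps+\delta)|\xi^\eps||\xi^\delta|dt$.
Given $\eta>0$, take
$\tau=T\wedge\tau_\eps\wedge\tau_\delta\wedge\inf\{t:|Z_t|\ge\eta\}$. By
\eqref{near} and \eqref{bv}, $\E R_\tau\le C_T(\eps^{1/5}+\delta^{1/5})$, and
$\E V_\tau$ is bounded uniformly in $\eps,\delta$. For every $\kappa>0$,
\begin{align*}
\PP(\|Z\|_T\ge\eta)
&\le\PP(\tau_\eps\wedge\tau_\delta\le T)+\PP(V_\tau>\kappa)
+\PP\big(e^{-V_\tau}|Z_\tau|^2\ge e^{-\kappa}\eta^2\big)\\
&\le\kappa^{-1}\E V_\tau+C_T(1+e^\kappa\eta^{-2})(\eps^{1/5}+\delta^{1/5}).
\end{align*}
Let $\eps,\delta\to0$ and then $\kappa\to\infty$. It follows that $X^\eps$
converges in probability, uniformly on compact intervals, to a continuous adapted
process $X$.

\medskip\noindent
\emph{Step 5. Passing to the limit.} By \eqref{hlip}, the integrals of $f$ and $g$
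in \eqref{eq} converge in the same sense. Hence
\[
\int_0^\cdot H(X^\eps_s)dK^\eps_s\ \longrightarrow\
A:=x_0-X+\int_0^\cdot f(s,X_s)ds+\int_0^\cdot g(s,X_s)dB_s.
\]
Choose $\eps_n$ with $\sum_n\eps_n^{1/5}<\infty$ along which this convergence and
that of $X^\eps$ hold almost surely. By \eqref{exit} and the Borel--Cantelli
lemma, $\tau_{\eps_n}\to\infty$ a.s. Then $J_{\eps_n}X^{\eps_n}\to X$ locally
uniformly by \eqref{near}, and $\E\liminf_n\var{K^{\eps_n}}_T\le C_T$ by
\eqref{bv} and Fatou's lemma. Moreover,
$dK^\eps\in\partial\varphi(J_\eps X^\eps)(dt)$ by \eqref{pen}.

Lemma~\ref{closed} thus applies to almost every path, on every $[0,T]$. It shows
that $A$ has locally bounded variation and that the continuous adapted process
$K=\int_0^\cdot G(X_s)dA_s$ satisfies $dK\in\partial\varphi(X)(dt)$ and
$\E\var{K}_T\le C_T$. Finally $\int_0^\cdot H(X_s)dK_s=A$, which is \eqref{eq}.
\end{proof}

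\subsection{Weak solutions}

In \cite{GRR}, weak existence without \eqref{hlip} is a step towards
Theorem~\ref{main}. We have not needed it, but it can be recovered by the usual
compactness argument (see \cite[Sections 2.4 and 5.4]{KS} for the tools).

\begin{corollary}
Under \eqref{hH}, \eqref{hphi} and \eqref{hint}, problem \eqref{svi} has a weak
solution.
\end{corollary}

\begin{proof}[\bf Proof]
Mollify $f,g$ in $x$ at scale $1/n$. The resulting $f_n,g_n$ are bounded by
$f^\#,g^\#$, satisfy \eqref{hlip} with $\mu=Cnf^\#$ and $\ell=Cng^\#$, and converge
to $f,g$ locally uniformly in $x$. Let $(X^n,K^n)$ be the corresponding strong
solutions, so that $\E\var{K^n}_T\le C_T$, and let $x_0+M^n$ be the right side of
their equation. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities,
$\E|M^n_t-M^n_s|^8\le C_T|t-s|^2$ on $[0,T]$. So $(M^n)$ is tight.

To treat $X^n$ we freeze $G$, much as in \cite[Section 4.1]{GRR}. Drop the index
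$n$, take $s<t\le T$ with $\alpha:=\sup_{r\in[s,t]}|M_r-M_s|\le1$, and put
$z_r=\int_s^rH(X)dK=M_r-M_s+X_s-X_r$. By \eqref{incl} with $y\equiv X_s$ and by
(\ref{hphi}-$iii$), on $[s,t]$,
\begin{align*}
\tfrac12\,d\ip{G(X_s)z_r}{z_r}
&\le\ip{z_r}{dK_r}+C|z_r||X_r-X_s|\,d\var{K}_r\\
&\le C(1+|z_r|^2)dr+C(\alpha+|z_r|^2)\,d\var{K}_r.
\end{align*}
Gronwall's lemma gives $|z_t|^2\le C(t-s+\alpha\var{K}_T)\exp(CT+C\var{K}_T)$.
Since $|X_t-X_s|\le\alpha+|z_t|$, the sequence $(X^n)$ is tight as well.

Let $(X,M,W)$ be a limit in law of a subsequence of $(X^n,M^n,B)$. Denote by
$S_{T,\kappa}$ the set of pairs $(x,m)$ such that
$x+\int_0^\cdot H(x)dk=x_0+m$ and $dk\in\partial\varphi(x)(dt)$ on $[0,T]$, for
some $k$ with $\var{k}_T\le\kappa$. By the portmanteau theorem, $(X,M)$ lies in
the closure of $S_{T,\kappa}$ with probability at least $1-C_T/\kappa$. By
Lemma~\ref{closed}, this closure is contained in $S_{T,c^2\kappa}$. Hence, a.s.,
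$K=\int_0^\cdot G(X)d(M-X)$ is well defined, $dK\in\partial\varphi(X)(dt)$ and
$X+\int_0^\cdot H(X)dK=x_0+M$.

It remains to identify $N=M-\int_0^\cdot f(s,X_s)ds$. By Skorohod's representation
and dominated convergence, the processes
\[
W_t,\quad N_t,\quad W_tW_t^*-tI,\quad N_tW_t^*-\int_0^tg(s,X_s)ds,\quad
N_tN_t^*-\int_0^tgg^*(s,X_s)ds
\]
are a.s.\ limits of their analogues with index $n$. The latter are martingales,
bounded in $L^2$ uniformly in $n$ for each $t$. So the limits are martingales for
the augmented filtration of $(X,M,W)$. Therefore $W$ is a Brownian motion, and the
martingale $N-\int_0^\cdot g(s,X_s)dW_s$ has zero bracket and vanishes.
\end{proof}

\section{Annex}

\subsection{Moreau--Yosida regularization and the projection}

We use the following facts of convex analysis \cite[Chapter II]{Br}. The function
$\varphi_\eps(x)=\inf_z\{\varphi(z)+|x-z|^2/(2\eps)\}$ is differentiable, its
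gradient is $1/\eps$-Lipschitz, and
$\nabla\varphi_\eps(x)\in\partial\varphi(J_\eps x)$, where
$J_\eps x=x-\eps\nabla\varphi_\eps(x)$. Applied to the convex indicator of $D$,
this says that $\nabla\rho^2=2p$, that $p$ is $1$-Lipschitz, and that
$\ip{p(x)}{y-\pi_D(x)}\le0$ for $y\in D$.

\begin{lemma}\label{proj}
Under \eqref{hH} and \eqref{hphi}, for $0<\eps\le1$ and $x\in\R^d$,
\[
|\eps\nabla\varphi_\eps(x)-p(x)|\le C\sqrt\eps\qquad\text{and}\qquad
\ip{p(x)}{H(x)\nabla\varphi_\eps(x)}\ge\frac{\rho(x)^2}{2c\eps}-C.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $q=\eps\nabla\varphi_\eps(x)-p(x)=\pi_D(x)-J_\eps x$. As $J_\eps x\in D$, we
have $\ip{p(x)}{q}\ge0$. Hence
\[
|q|^2\le\eps\ip{\nabla\varphi_\eps(x)}{q}
\le\eps\big[\varphi(\pi_D(x))-\varphi(J_\eps x)\big]\le\eps L(1+|q|),
\]
which gives $|q|\le C\sqrt\eps$. Consequently
$\ip{p}{H(p+q)}\ge\rho^2/c-C\sqrt\eps\,\rho\ge\rho^2/(2c)-C\eps$.
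\end{proof}

\subsection{Limits of Stieltjes integrals}

The Helly--Bray theorem states that if $a_n\to a$ and $z_n\to z$ in
$C([0,T];\R^d)$ and $\sup_n\var{a_n}_T<\infty$, then
$\var{a}_T\le\liminf_n\var{a_n}_T$ and
$\int_s^t\ip{z_n}{da_n}\to\int_s^t\ip{z}{da}$. Its use below is standard (cf.\
\cite{Ce,GRR}).

\begin{lemma}\label{closed}
Assume \eqref{hH} and \eqref{hphi}. Let $x_n,u_n,k_n\in C([0,T];\R^d)$ satisfy
$dk_n\in\partial\varphi(u_n)(dt)$ and $\kappa:=\liminf_n\var{k_n}_T<\infty$.
Suppose that, uniformly on $[0,T]$,
\[
x_n\to x,\qquad u_n\to x,\qquad a_n:=\int_0^\cdot H(x_n)dk_n\to a.
\]
Then $a$ has bounded variation, and $k=\int_0^\cdot G(x)da$ satisfies
$dk\in\partial\varphi(x)(dt)$ and $\var{k}_T\le c^2\kappa$.
\end{lemma}

\begin{proof}[\bf Proof]
Pass to a subsequence with $\var{k_n}_T\to\kappa$. Since
$\var{a_n}_T\le c\var{k_n}_T$, we get $\var{k}_T\le c\var{a}_T\le c^2\kappa$ and,
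for every continuous $y$,
\[
\int_s^t\ip{y-u_n}{dk_n}=\int_s^t\ip{G(x_n)(y-u_n)}{da_n}
\longrightarrow\int_s^t\ip{y-x}{dk}.
\]
The path $x$ stays in the closed set $D$. The functions $\varphi(u_n)$ are
uniformly bounded, so lower semicontinuity and Fatou's lemma give
$\int_s^t\varphi(x)dr\le\liminf_n\int_s^t\varphi(u_n)dr$. Thus \eqref{incl} passes
to the limit.
\end{proof}

\subsection{Two facts of stochastic calculus}

The first is It\^o's existence theorem, in a form contained in
\cite[Theorem 3.1.1]{PR}. Let $b(t,x)$ and $\sigma(t,x)$ be measurable in $t$ and
continuous in $x$. Suppose that there are $\beta_j\in L^1_{loc}(\R_+)$, $j\ge0$,
such that $|b(t,x)|\le\beta_0(t)(1+|x|)$ and $|\sigma(t,x)|^2\le\beta_0(t)$ and, for
$|x|,|y|\le j$,
\[
|b(t,x)-b(t,y)|\le\beta_j(t)|x-y|,\qquad
|\sigma(t,x)-\sigma(t,y)|^2\le\beta_j(t)|x-y|^2.
\]
Then $dX=b(t,X)dt+\sigma(t,X)dB$, $X_0=x_0$, has a unique strong solution on
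$\R_+$.

The second is It\^o's formula for $\rho^4$, which need not be of class $C^2$. Let
$dX=b_t\,dt+\sigma_t\,dB$ with $X_0\in D$. Let $\tau$ be a bounded stopping time
such that $\rho(X)\le1$ on $[0,\tau]$ and
$\E\int_0^\tau(|b_t|+|\sigma_t|^2)dt<\infty$, where $|\sigma_t|$ is the
Hilbert--Schmidt norm. Then
\begin{equation}\label{ito4}
\E\rho(X_\tau)^4\le\E\int_0^\tau\rho(X_t)^2
\big(4\ip{p(X_t)}{b_t}+6|\sigma_t|^2\big)dt.
\end{equation}
Indeed, $\nabla\rho^4=4\rho^2p$ is locally Lipschitz, and its derivative has
operator norm at most $12\rho^2$ a.e. The mollification $F_n$ of $\rho^4$ at scale
$1/n$ therefore satisfies $|\nabla F_n|\le4(\rho+1/n)^3$ and
$D^2F_n\le12(\rho+1/n)^2I$. Apply It\^o's formula to $F_n$, take expectations and
let $n\to\infty$ by dominated convergence.

\end{document}
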